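\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[The Bers atlas is a good cover]{The Bers atlas is a good cover of\\
the Deligne--Mumford compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}

\begin{document}

\begin{abstract}
Ebert and Giansiracusa proved that the moduli stack of stable curves has the
homotopy type of the classifying space of the Charney--Lee category,
compatibly with the stratifications. We give a short proof. Finitely many
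degenerations of a surface have a greatest common factor, and as a result
every iterated fiber product of Bers charts is a disjoint union of Bers
charts. These are contractible, so the theorem reduces to a comparison of two
simplicial sets.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Ebert and Giansiracusa
\cite{EG} that describes the homotopy type of the Deligne--Mumford
compactification by a category of topological surfaces.

Fix $g$ and $n$ with $2g-2+n>0$. We write $\bM$ for the complex analytic stack
of stable curves of genus $g$ with $n$ labeled points. The homotopy type
$\Ho(\mathfrak X)$ of a topological stack $\mathfrak X$ is the realization of
the simplicial space
$q\mapsto X\times_{\mathfrak X}\dots\times_{\mathfrak X}X$ ($q+1$ factors),
where $X\to\mathfrak X$ is any atlas; see \cite{Noohi}. The Charney--Lee
category $\CL$ has as objects the stable nodal surfaces of type $(g,n)$, and as
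morphisms the isotopy classes of degenerations. Charney and Lee \cite{CL}
introduced it for $n=0$, and showed that $B\CL$ has the rational homology of the
coarse moduli space of stable curves.

Both $\bM$ and $\CL$ are stratified by topological type. Choose a set $\cS$
containing one surface of each type, and write $T\le S$ if there is a
degeneration $T\to S$. Call $A\subset\cS$ \emph{convex} if $T\le R\le S$ and
$T,S\in A$ imply $R\in A$. Such a set determines a union of strata
$\bM_A\subset\bM$ and a full subcategory $\CL_A\subset\CL$. The set $\{T\}$
gives the open stratum of $T$, and $\{S: T\le S\}$ gives its closure.

\begin{theorem}[Ebert--Giansiracusa]\label{main}
There is a chain of homotopy equivalences between $\Ho(\bM)$ and $B\CL$; in
particular $H^*(\bM;\Z)\cong H^*(B\CL;\Z)$. For every convex $A\subset\cS$ it
restricts to a chain of homotopy equivalences between $\Ho(\bM_A)$ and
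$B\CL_A$, naturally with respect to inclusions of convex sets. This applies in
particular to every open stratum and to its closure.
\end{theorem}

We know of three earlier proofs. The original one uses the atlas of $\bM$
formed by Bers's deformation spaces. It constructs a sheaf of curves on the
stack, uses it to show that singular simplices have essentially unique maximal
lifts to the atlas, and then applies Waldhausen's simplicial version of
Quillen's Theorem~A. Chen and Looijenga \cite[\S\S1--2]{ChL} derive the
equivalence from a general result, which also covers Baily--Borel
compactifications. Their route requires an equivariant system of regular
neighborhoods of the strata of augmented Teichm\"uller space, whose
intersections are contractible modulo Dehn twists, followed by a stacky version
of a theorem of Lubkin and Sullivan and by Theorem~A. {\O}rsnes Jansen
\cite{OJ} uses the Harvey bordification and descent for sheaves on
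$\infty$-stacks to identify the exit path $\infty$-category of $\bM$. That is a
stronger result, which we do not reprove.

We follow \cite{EG} in using the Bers atlas, and the idea of using a cover with
good intersections is in \cite{ChL}. Our point is that the Bers atlas is
already such a cover, for an elementary reason. Given several degenerations of
one surface, first collapse the curves that all of them collapse. This
factorization is unique, and so each iterated fiber product of Bers charts is a
disjoint union of Bers charts (Proposition~\ref{good}). The homotopy type can
then be read off from its definition. No lifting of simplices, choice of
neighborhoods or local-to-global theorem is involved, and the strata need no
separate geometric argument. Besides the existence of the atlas, we use two
textbook facts about Dehn twists and the fact that realization preserves
levelwise homotopy equivalences.

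Proposition~\ref{good} was partly anticipated in \cite{EG}. After their
Lemma~5.1, the authors observe that this lemma identifies the universal covers
of the components of a twofold fiber product with Bers charts, and say that
they know no more direct proof. We give a direct proof, for any number of
factors, and show that there is no need to pass to covers.

\section{The Charney--Lee category}\label{category}

For a stable surface $F$, let $F^\circ$ be the complement of the nodes and
marked points; each of its components has negative Euler characteristic. All
maps respect orientations and labels. As usual in dimension two, we may work
with homeomorphisms in place of diffeomorphisms. A \emph{degeneration}
$f\colon F\to S$ is a map that collapses some disjoint circles in $F^\circ$,
possibly none, to nodes and identifies the quotient with the stable surface
$S$. It is \emph{isotopic} to $f'$ if $f'=vfu$ for homeomorphisms $u$ and $v$
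isotopic to the identity. When forming $B\CL$ we replace $\CL$ by the
equivalent full subcategory on $\cS$.

A \emph{multicurve} on $F$ is a possibly empty set of isotopy classes of simple
closed curves in $F^\circ$ that have disjoint representatives, none bounding a
disc or a once-punctured disc. By stability, the circles collapsed by $f$ are
pairwise non-isotopic and form a multicurve $c(f)$. It depends only on the
isotopy class of $f$, and every multicurve arises in this way. Let
$\Delta(c)\subset\mathrm{Aut}_{\CL}(F)$ be the group generated by the Dehn
twists about the curves of a multicurve $c$. Here are the two facts that we
need; both are applied to the components of $F^\circ$.

\begin{itemize}
\item[(T1)] Let $w$ be a homeomorphism of $F$ that permutes the circles
collapsed by $f\colon F\to S$. The induced homeomorphism of $S$ is isotopic to
the identity if and only if the class of $w$ lies in $\Delta(c(f))$
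\cite[Proposition~3.20]{FM}.
\item[(T2)] A product of nonzero powers of the twists about the curves of a
multicurve determines the multicurve and the exponents
\cite[Lemma~3.17]{FM}. Thus $\Delta(c)$ is free abelian, and
$\Delta(c)\cap\Delta(c')=\Delta(c\cap c')$.
\end{itemize}

The following lemma is standard. Its uniqueness statement is the right
cancellation property noted in \cite[\S4]{EG}.

\begin{lemma}\label{divide}
Let $p\colon F\to R$ and $f\colon F\to S$ be morphisms of $\CL$.
\begin{enumerate}
\item There is a morphism $h$ with $f=hp$ if and only if $c(p)\subset c(f)$.
It is then unique, and it is invertible if and only if $c(p)=c(f)$.
\item If an automorphism $k$ of $F$ satisfies $fk=f$, then $k\in\Delta(c(f))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with representatives of the isotopy classes.

(1) The condition is clearly necessary. If it holds, then after an isotopy of
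$F$ the circles collapsed by $p$ are among those collapsed by $f$. So $f$
descends to a degeneration $h\colon R\to S$, which is a homeomorphism exactly
when no circle remains to be collapsed. For uniqueness, suppose that
$h'p=vhpu$ with $u$ and $v$ isotopic to the identity. If $p$ collapses a circle
$\gamma$, then $\gamma$ and $u(\gamma)$ are isotopic circles collapsed by $hp$,
so they are equal. Hence $u$ induces a homeomorphism $\bar u$ of $R$, and
$h'=vh\bar u$. By (T1), $\bar u$ is isotopic to the identity.

(2) Write $f=vfku$ with $u$ and $v$ isotopic to the identity. Then $ku$ permutes
the collapsed circles and induces $v^{-1}$ on $S$. Apply (T1).
\end{proof}

\section{The Bers atlas for $\bM$}

For a stable surface $S$, let $\fD(S)$ be the set of isomorphism classes of
pairs $(F,f)$, where $F$ is a stable complex curve and $f\in\CL(F,S)$. Such a
pair has no nontrivial automorphisms. Indeed, an automorphism has finite order,
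and its class lies in the torsion-free group $\Delta(c(f))$ by
Lemma~\ref{divide}(2). It is therefore isotopic to the identity, and an isometry
of the hyperbolic surface $F^\circ$ with this property is the identity.

The analytic input to our proof is the following classical theorem. It is the
input of \cite{EG} as well.

\begin{theorem}[Bers \cite{Bers1,Bers2}, Hubbard--Koch \cite{HK}]\label{bers}
Each $\fD(S)$ is a complex manifold, and carries a family of stable curves with
fiber $F$ over $[F,f]$, such that:
\begin{enumerate}
\item[(a)] The classifying map $\fD(S)\to\bM$ is \'etale.
\item[(b)] For $h\in\CL(R,S)$, the map $\fD(R)\to\fD(S)$,
$[F,p]\mapsto[F,hp]$, is holomorphic, and the identity maps of the fibers make
it a map of families.
\item[(c)] If $N$ is the set of nodes of $S$, Fenchel--Nielsen coordinates give
a homeomorphism
\[
(y,z)\colon\fD(S)\longrightarrow\R^{6g-6+2n-2|N|}\times\C^N,
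\]
with $z_\nu[F,f]=0$ if and only if $f^{-1}(\nu)$ is a node of $F$.
\end{enumerate}
\end{theorem}

If $S$ is obtained from a smooth surface by collapsing a multicurve $\Gamma$,
then $\fD(S)$ is the space called $\mathcal Q_\Gamma$ in \cite{HK}. Part (c) is
in \S7 of that paper, and (a) and (b) come from the universal property of
$\mathcal Q_\Gamma$ in \S10; see also the summary in \cite[\S12]{RSVW}.

Every stable curve is homeomorphic to a member of $\cS$, so
$X_0=\coprod_{S\in\cS}\fD(S)$ is an \'etale atlas for $\bM$. Put
\[
X_q=X_0\times_{\bM}\dots\times_{\bM}X_0\qquad(q+1\text{ factors}).
\]
The simplicial space $X_\bullet$ is the nerve of the \emph{Bers groupoid}, and
$\Ho(\bM)=|X_\bullet|$.

\section{The nerve of the Bers groupoid and the Charney--Lee category}
\label{nerve}

A \emph{$q$-span} with \emph{apex} $F$ is a tuple $\bff=(f_0,\dots,f_q)$ of
morphisms $f_i\colon F\to S_i$ of $\CL$ with targets $S_i\in\cS$. For
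$k\colon F'\to F$ we write $\bff k=(f_0k,\dots,f_qk)$, and we call $\bff k$
isomorphic to $\bff$ if $k$ is invertible.

A point of $X_q$ consists of $q+1$ points of $X_0$ together with isomorphisms
from the first of their curves to the others. Since the pairs $(F,f)$ have no
automorphisms, this is the same as an isomorphism class $[F,\bff]$ of a stable
curve $F$ with a $q$-span of apex $F$. The face and degeneracy maps omit and
repeat entries of $\bff$.

Call $\bff$ \emph{reduced} if $c(f_0)\cap\dots\cap c(f_q)=\emptyset$. Let $K_q$
be a set of representatives for the isomorphism classes of reduced $q$-spans,
chosen so that the apex $R_\bfr$ of each $\bfr\in K_q$ lies in $\cS$.

\begin{lemma}\label{factor}
For every $q$-span $\bff$ with apex $F$ there is exactly one pair $(\bfr,p)$
with $\bfr\in K_q$, $p\in\CL(F,R_\bfr)$ and $\bff=\bfr p$.
\end{lemma}

In the language of Diers \cite{Diers}, $\CL$ has nonempty finite multiproducts.
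We prove the lemma in Section~\ref{proof-factor}, after deducing the theorem
from it.

\begin{proposition}\label{good}
The map
\[
\coprod_{\bfr\in K_q}\fD(R_\bfr)\longrightarrow X_q,\qquad
(\bfr,[F,p])\longmapsto[F,\bfr p],
\]
is a homeomorphism.
\end{proposition}

\begin{proof}
It is bijective by Lemma~\ref{factor}. By Theorem~\ref{bers}(b) it is a
continuous map over $\bM$. Its source and target are \'etale over $\bM$ by
Theorem~\ref{bers}(a), so it is a local homeomorphism.
\end{proof}

Recall that a simplicial space is \emph{good} if its degeneracy maps are closed
cofibrations. The \emph{realization lemma} says that a levelwise homotopy
equivalence of good simplicial spaces induces a homotopy equivalence of
realizations \cite[Proposition~A.1]{Segal}. Realizing a bisimplicial set in one
direction always gives a good simplicial space. The space $X_\bullet$ is good
too: repeating an entry of a reduced span gives a reduced span, so by
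Proposition~\ref{good} each degeneracy map is the inclusion of a union of
components. (In particular, it does not matter whether $\Ho(\bM)$ is defined
with the ordinary or the fat realization.)

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{good} and Theorem~\ref{bers}(c), the components of $X_q$ are
contractible and $\pi_0X_q=K_q$. This makes $K_\bullet$ a simplicial set, and
the realization lemma shows that $|X_\bullet|\to|K_\bullet|$ is a homotopy
equivalence.

We compare $K_\bullet$ with the nerve $N_\bullet\CL$ by the bisimplicial
argument familiar from Quillen's proof of Theorem~A \cite{Quillen}. For
$R\in\cS$ let $Z_q(R)$ be the set of all $q$-spans with apex $R$. Then
$Z_q(R)=Z_0(R)^{q+1}$, and $Z_0(R)$ contains $\mathrm{id}_R$. So $Z_\bullet(R)$
is the nerve of a nonempty category with exactly one arrow from each object to
each object, and it is contractible.

Define $\rho\colon Z_q(R)\to K_q$ by $\rho(\bfr p)=\bfr$, using
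Lemma~\ref{factor}. Clearly $\rho(\bff k)=\rho(\bff)$ for every morphism $k$.
Also $\rho$ is simplicial, because for any complex structure on $R$ it sends
$\bff$ to the component of $[R,\bff]\in X_q$. Consider the bisimplicial set
\[
W_{m,q}=\coprod_{R_0\to\dots\to R_m}Z_q(R_m),
\]
where the union is over $N_m\CL$, and the last face map in the $m$-direction
precomposes a span with $R_{m-1}\to R_m$. Forgetting the span and applying
$\rho$ give bisimplicial maps
\[
N_m\CL\longleftarrow W_{m,q}\longrightarrow K_q .
\]
For fixed $m$, the fibers of the left map are the contractible simplicial sets
$Z_\bullet(R_m)$. For fixed $q$, Lemma~\ref{factor} identifies the fiber of the
right map over $\bfr$ with the simplicial set of chains
$R_0\to\dots\to R_m\to R_\bfr$. This is the nerve of the slice category
$\CL/R_\bfr$, which is contractible because the slice has a terminal object. The
realization $|W|$ can be formed in either order, so two more applications of
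the realization lemma complete the chain
\begin{equation}\label{chain}
\Ho(\bM)=|X_\bullet|\xrightarrow{\ \simeq\ }|K_\bullet|
\xleftarrow{\ \simeq\ }|W|\xrightarrow{\ \simeq\ }B\CL .
\end{equation}
Its restriction to the strata is treated in Section~\ref{strata}.
\end{proof}

\section{Proof of Lemma \ref{factor}}\label{proof-factor}

By Lemma~\ref{divide}(1), a span $\bfr$ is reduced if and only if $k$ is
invertible in every factorization $\bfr=\bfs k$.

\begin{proof}[Proof of Lemma \ref{factor}]
Let $p\colon F\to R$ collapse the multicurve
$c=c(f_0)\cap\dots\cap c(f_q)$. By Lemma~\ref{divide}(1), $\bff=\bfr p$ for some
span $\bfr$. If $\bfr=\bfs k$, then every $f_i$ factors through $kp$, so
$c(p)\subset c(kp)\subset c=c(p)$ and $k$ is invertible. Thus $\bfr$ is reduced.
After composing $p$ with an isomorphism we may assume that $\bfr\in K_q$.

Suppose that also $\bff=\bfr'p'$ with $\bfr'\in K_q$. Then
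$c(p')\subset c=c(p)$, so $p=kp'$ for some $k$. Cancelling $p'$ gives
$\bfr'=\bfr k$. Since $\bfr'$ is reduced, $k$ is invertible, and hence
$\bfr'=\bfr$ by the choice of $K_q$. Now $r_ik=r_i$ for all $i$, so
Lemma~\ref{divide}(2) and (T2) give
\[
k\in\bigcap_i\Delta(c(r_i))=\Delta\Bigl(\bigcap_i c(r_i)\Bigr)=\{1\}.
\]
Therefore $p'=p$.
\end{proof}

\section{Stratifications}\label{strata}

Let $A\subset\cS$ be convex, and say that a surface lies in $A$ if its
topological type does. Define
\[
X^A_q\subset X_q,\qquad K^A_q\subset K_q,\qquad Z^A_q(R)\subset Z_q(R),\qquad
W^A_{m,q}\subset W_{m,q}
\]
by requiring all the surfaces involved, including apexes and targets, to lie in
$A$. We shall show that \eqref{chain} restricts to a chain of homotopy
equivalences
\begin{equation}\label{chainA}
\Ho(\bM_A)=|X^A_\bullet|\longrightarrow|K^A_\bullet|
\longleftarrow|W^A|\longrightarrow B\CL_A .
\end{equation}

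Let $\fD_A(S)\subset\fD(S)$ be the preimage of $\bM_A$. Then
$X^A_0=\coprod_{S\in A}\fD_A(S)$ is an \'etale atlas for $\bM_A$, and its
iterated fiber products are the spaces $X^A_q$. This gives the equality in
\eqref{chainA}. For $A\subset A'$ the inclusion $X^A_0\subset X^{A'}_0$ covers
$\bM_A\subset\bM_{A'}$, so $|X^A_\bullet|\to|X^{A'}_\bullet|$ is the induced map
of homotopy types. Two observations are needed.

First, $\fD_A(R)$ is contractible for $R\in A$. For $[F,p]\in\fD(R)$, the
surface $F$ is obtained topologically from $R$ by opening the nodes $\nu$ with
$z_\nu\ne0$ into circles. Multiplying the coordinates $(y,z)$ by $t\in(0,1]$
therefore preserves the type of $F$, and the origin has type $R$. So $\fD_A(R)$
is star-shaped.

Second, suppose that the apex $F$ and the targets $S_i$ of $\bff=\bfr p$ lie in
$A$. There are degenerations $F\to R_\bfr\to S_0$, so $R_\bfr\in A$ by
convexity. Thus Lemma~\ref{factor} holds within $\CL_A$, with $K^A_q$ in place
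of $K_q$, and Proposition~\ref{good} restricts to a homeomorphism
\[
\coprod_{\bfr\in K^A_q}\fD_A(R_\bfr)\cong X^A_q .
\]

It follows that $X^A_\bullet$ is good, that the components of $X^A_q$ are
contractible, and that $\pi_0X^A_q=K^A_q$. The fibers of
$W^A_{m,\bullet}\to N_m\CL_A$ are the simplicial sets $Z^A_\bullet(R_m)$, which
are contractible because $Z^A_0(R_m)$ contains the identity. The fibers of
$W^A_{\bullet,q}\to K^A_q$ are the nerves of the slices $\CL_A/R_\bfr$, which
have terminal objects because $R_\bfr\in A$. By the realization lemma, all three
maps in \eqref{chainA} are homotopy equivalences. They are restrictions of the
maps in \eqref{chain}, so they commute with the inclusions induced by
$A\subset A'$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
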